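\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\lead}{\rightsquigarrow}

\begin{document}

\title{Return Probabilities for the Reflected Random Walk on $\N_0$:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_{n+1}=|X_n+Y_{n+1}|$, where the $Y_n$ are i.i.d.\ integer random variables. Essifi and Peign\'e proved that $\P_x[X_n=y]$ is equivalent to $C_y\,n^{-1/2}$ when the $Y_n$ are centered, and to $C_{x,y}\,\rho^n n^{-3/2}$ when their mean is positive. We derive both statements, with explicit constants, from one closed formula for the generating function and one lemma on products of series. The proof is self-contained and uses no ladder variables, operator theory or complex analysis.
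\end{abstract}

\section{Introduction}

Fix a probability measure $\mu$ on $\Z$ and independent random variables $Y_1,Y_2,\ldots$ with law $\mu$. They drive the classical random walk $S_n=Y_1+\cdots+Y_n$ and the {\bf reflected random walk} on $\N_0=\{0,1,\ldots\}$, which under $\P_x$ is given by
$$X_0=x,\qquad X_{n+1}=|X_n+Y_{n+1}|.$$
We write $p_n(k)=\P[S_n=k]$ and $\hat\mu(z)=\sum_{k}\mu(k)z^k$. The probabilities $\P_x[X_n=y]$ are the coefficients of the generating function
$$\mathfrak G_x(s,z):=\sum_{n\ge0}\E_x\big[z^{X_n}\big]s^n .$$

Their behavior for large $n$ was found by Lalley \cite{L} when the negative jumps are bounded, and by Essifi and Peign\'e \cite{EP} without this restriction. The proof in \cite{EP} cuts the trajectories at the reflection times. It requires an analytic continuation of the Wiener--Hopf factors, the spectrum and invariant measure of the chain of reflections, perturbation theory on weighted Banach spaces, and Darboux's theorem. Later works on this walk \cite{NP}, and on Kemperman's oscillating walk \cite{PPV}, of which it is a folded version, keep the embedded chain. They rely on local estimates for conditioned walks and on Gou\"ezel's renewal theorem for operators. The recent local limit theorem of Elvey Price, Peign\'e and Wachtel \cite{EPW} for the oscillating walk also calls on limit theorems for conditioned walks.

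These tools can be avoided, because $\mathfrak G_x$ has a closed expression in terms of the $p_n(k)$. To state it, we work with formal power series in $s$ of the form
$$f=\sum_{n\ge0}f_n(z)s^n,\qquad f_n(z)=\sum_{k\in\Z}f_{n,k}z^k,\qquad \|f_n\|:=\sum_{k\in\Z}|f_{n,k}|<+\infty .$$
The norm $\|\cdot\|$ is submultiplicative, so these series form a commutative algebra. The exponential $e^f$ is defined whenever $f_0=0$, and obeys the usual rules. We set $\check f(s,z):=f(s,1/z)$. We denote by $[f]_+$ the series obtained by keeping the positive powers of $z$, halving the terms in $z^0$ and deleting the negative powers. Finally, let
\begin{align*}
A&:=\sum_{n\ge1}\frac{s^n}{n}\Big(p_n(0)+\sum_{k\ge1}\big(p_n(k)-p_n(-k)\big)z^k\Big),\\
B&:=\sum_{n\ge1}\frac{s^n}{n}\sum_{k\ge1}p_n(-k)\big(z^k+z^{-k}\big).
\end{align*}
Thus $A$ has no negative power of $z$, while $\check B=B$. Moreover $A+B=\sum_{n\ge1}s^n\hat\mu^n/n$, that is,
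\begin{equation}\label{AB}
1-s\hat\mu=e^{-A}e^{-B}.
\end{equation}

\begin{proposition}\label{identity}
For every law $\mu$ on $\Z$ and every $x\in\N_0$,
\begin{equation}\label{G}
\mathfrak G_x=e^{A}\,\big[(z^x+z^{-x})\,e^{B}\big]_+ .
\end{equation}
\end{proposition}

\begin{proof}
The expression $z^m+z^{-m}$ is unchanged when $m$ is replaced by $|m|$. Hence
$$\E_x\big[z^{X_{n+1}}+z^{-X_{n+1}}\big]=\hat\mu(z)\,\E_x\big[z^{X_n}\big]+\hat\mu(1/z)\,\E_x\big[z^{-X_n}\big].$$
Multiplying by $s^{n+1}$ and summing over $n$, we find that $H:=(1-s\hat\mu)\mathfrak G_x$ satisfies $H+\check H=z^x+z^{-x}$. Let $\Phi:=e^{-A}\mathfrak G_x$. By \eqref{AB} we have $\Phi=e^BH$, and since $\check B=B$,
$$\Phi+\check\Phi=(z^x+z^{-x})\,e^B.$$
As $\Phi$ has no negative power of $z$, it equals $[\Phi+\check\Phi]_+$.
\end{proof}

The ideas behind this identity are old. Splitting $\log(1-s\hat\mu)$ goes back to Spitzer \cite{S} and Baxter \cite{Ba}. Factorization into a one-sided factor and an even factor is the device used by Basor and Ehrhardt \cite{BE} for Toeplitz plus Hankel operators. The closest probabilistic precedent is Kemperman's Wiener--Hopf analysis of the oscillating walk \cite{K} (see also \cite{Br}), and \eqref{G} should be seen as a form of his identities suited to the reflected walk. Our point is that, in this form, it reduces the asymptotics to elementary estimates on $p_n(k)$.

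\medskip
\noindent{\bf Hypotheses H.}

{\bf H1}: {\it $\mu$ is adapted and aperiodic: its support $S_\mu$ generates the group $\Z$, and so does $S_\mu-S_\mu$.}

{\bf H2}: {\it $\hat\mu(t)<+\infty$ for all $t>0$, and $\E[Y_1]\ge0$.}

{\bf H3}: {\it $\P[Y_1<0]>0$.}

\medskip
\noindent Conditions H1 and H2 are the ones listed in \cite{EP}. Condition H3 is used there too (Sections 1 and 3.1), although it is not listed. It is automatic in the centered case. It is necessary in the other case, since without it $\P_1[X_n=0]=0$ for all $n$.

\begin{theorem}[Essifi and Peign\'e]\label{main}
Assume Hypotheses {\bf H}.

$\bullet$ If $\E[Y_1]=0$, there are constants $C_y>0$ such that, for all $x,y\in\N_0$,
$$\P_x[X_n=y]\sim \frac{C_y}{\sqrt n}\qquad\text{as } n\to+\infty.$$

$\bullet$ If $\E[Y_1]>0$, then $\rho:=\inf_{t>0}\hat\mu(t)$ lies in $]0,1[$, and there are constants $C_{x,y}>0$ such that, for all $x,y\in\N_0$,
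$$\P_x[X_n=y]\sim C_{x,y}\,\frac{\rho^n}{n^{3/2}}\qquad\text{as } n\to+\infty.$$
\end{theorem}

The constants are given by \eqref{Cy} and \eqref{Cxy}. The proof is complete at the end of Section 4. Section 5 is a complement, which weakens H2 to a second moment condition.

\section{On products of series and classical random walks}

\subsection{A lemma on products}

Let $D:=s\,\partial/\partial s$, so that $(Df)_n=nf_n$. We need two notions.

$\bullet$ We write $f\in\mathcal S$ when $\sum_n\|f_n\|<+\infty$ and $n\|f_n\|\to0$. In this case we set $f(1,\cdot):=\sum_nf_n$.

$\bullet$ We write $g\lead\gamma$, where $\gamma=\sum_{k\in\Z}\gamma_kz^k$, when the numbers $\sqrt{n+1}\,g_{n,k}$ are bounded uniformly in $(n,k)$ and tend to $\gamma_k$ as $n\to+\infty$, for each $k$.

The relation $\lead$ is linear, and $g\lead\gamma$ implies $[g]_+\lead[\gamma]_+$. The sequence $(\gamma_k)$ is bounded, so $\gamma$ can be multiplied by any Laurent series of finite norm.

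Scalar versions of the next lemma, and their use on exponentials of series as in Section 4, are classical in fluctuation theory; see \cite{I,EPR}.

\begin{proposition}\label{product}
{\rm(i)} The class $\mathcal S$ is stable under products, under $f\mapsto[f]_+$, and under $f\mapsto e^f$ (when $f_0=0$). These operations commute with evaluation at $s=1$.

{\rm(ii)} If $f\in\mathcal S$ and $g\lead\gamma$, then $fg\lead f(1,\cdot)\,\gamma$.
\end{proposition}

\begin{proof}
(i) The case of $[f]_+$ is clear. Let $f,g\in\mathcal S$. By submultiplicativity,
$$\sum_n\|(fg)_n\|\le\sum_n\|f_n\|\sum_n\|g_n\|,\qquad \sum_n\|(e^f)_n\|\le\exp\sum_n\|f_n\|,$$
and absolute convergence justifies the evaluations at $s=1$. The conditions $n\|(fg)_n\|\to0$ and $n\|(e^f)_n\|\to0$ follow from $D(fg)=f\,Dg+g\,Df$ and $De^f=e^fDf$, because the convolution of a summable sequence with a sequence tending to $0$ tends to $0$.

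(ii) Let $M$ bound the numbers $\sqrt{n+1}\,|g_{n,k}|$, and write
$$\sqrt{n+1}\,(fg)_{n,k}=\sum_{m=0}^n\sum_{j\in\Z}f_{m,j}\,\sqrt{n+1}\,g_{n-m,k-j}.$$
A term with $m\le n/2$ is at most $\sqrt2M|f_{m,j}|$ in modulus, and tends to $f_{m,j}\gamma_{k-j}$. So this part of the sum is uniformly bounded, and tends to $\sum_{m,j}f_{m,j}\gamma_{k-j}$ by dominated convergence. The terms with $m>n/2$ contribute at most
$$M\sqrt{n+1}\,\max_{m>n/2}\|f_m\|\,\sum_{i=1}^{n+1}\frac1{\sqrt i}\ \le\ 2M(n+1)\max_{m>n/2}\|f_m\|,$$
which does not depend on $k$ and tends to $0$.
\end{proof}

\subsection{Two facts on random walks}

The first fact is a weak form of the classical local limit theorem. Below, $c$ and $C$ denote positive constants which depend only on $\mu$, and $C$ may change from line to line.

\begin{fact}\label{llt}
Assume that $\mu$ satisfies {\rm H1} and is centered, with finite variance $\sigma^2$. Set $\varphi(\theta):=\hat\mu(e^{i\theta})$ and $\kappa:=1/(\sigma\sqrt{2\pi})$. Then $|\varphi(\theta)|\le e^{-c\theta^2}$ on $[-\pi,\pi]$. Furthermore, $p_n(k)\le C/\sqrt{n+1}$ for all $n$ and $k$, and $\sqrt n\,p_n(k)\to\kappa$ for each $k$.
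\end{fact}

\begin{proof}
By aperiodicity, $\sigma>0$ and $|\varphi(\theta)|<1$ for $0<|\theta|\le\pi$. Together with the expansion $\varphi(\theta)=1-\sigma^2\theta^2/2+o(\theta^2)$, this gives the bound on $\varphi$. By Fourier inversion,
$$\sqrt n\,p_n(k)=\frac1{2\pi}\int_{|u|\le\pi\sqrt n}\varphi(u/\sqrt n)^n\,e^{-iku/\sqrt n}\,du .$$
The integrand is dominated by $e^{-cu^2}$ and tends to $e^{-\sigma^2u^2/2}$.
\end{proof}

The second fact reduces the positivity of the constants to the case $y=0$.

\begin{fact}\label{positive}
Under Hypotheses {\bf H}, for each $y\in\N_0$ there are $m\ge0$ and $\varepsilon>0$ such that $\P_x[X_{n+m}=y]\ge\varepsilon\,\P_x[X_n=0]$ for all $x$ and $n$.
\end{fact}

\begin{proof}
The semigroup generated by $S_\mu$ contains integers of both signs. It is therefore a group, equal to $\Z$ by H1. So $y$ is a sum of $m$ elements of $S_\mu$, for some $m$. If we put the positive ones first, all partial sums are nonnegative. Hence $\varepsilon:=\P_0[X_m=y]>0$, and the Markov property gives the inequality.
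\end{proof}

\section{The centered case}

In this section $\E[Y_1]=0$, and we keep the notation of Fact \ref{llt}.

\subsection{On the series $A$}

The series $A$ is small because the law of $S_n$ is almost symmetric.

\begin{fact}\label{Asmall}
We have $\|A_n\|\le Cn^{-4/3}$ for $n\geq1$. In particular $A\in\mathcal S$.
\end{fact}

\begin{proof}
Since $Y_1$ is centered, $|\varphi(\theta)-\varphi(-\theta)|=2\,\big|\E[\sin(\theta Y_1)-\theta Y_1]\big|\le C|\theta|^3$. By Fourier inversion, for all $k$,
$$|p_n(k)-p_n(-k)|\le\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi(\theta)^n-\varphi(-\theta)^n|\,d\theta\le C\int_{-\pi}^{\pi}n|\theta|^3e^{-c(n-1)\theta^2}d\theta\le\frac Cn .$$
We use this bound for $k\le n^{2/3}$, and Chebyshev's inequality for the other values of $k$:
$$n\|A_n\|\le p_n(0)+Cn^{-1/3}+\P\big[|S_n|>n^{2/3}\big]\le Cn^{-1/3}.\qedhere$$
\end{proof}

\subsection{Proof of the main theorem in the centered case}

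Let $\Gamma:=\sum_n\hat\mu^ns^n$ and $\Lambda:=\sum_{k\in\Z}z^k$. Fact \ref{llt} says that $\Gamma\lead\kappa\Lambda$, and \eqref{AB} says that $e^B=e^{-A}\Gamma$. Set $a(z):=A(1,z)$, a power series with real summable coefficients. Multiplying $\Lambda$ by a Laurent series of finite norm amounts to multiplying it by the value of that series at $z=1$. Proposition \ref{product} thus gives
$$(z^x+z^{-x})e^B=(z^x+z^{-x})e^{-A}\,\Gamma\ \lead\ 2\kappa\,e^{-a(1)}\Lambda .$$
Now $[2\Lambda]_+=1+2z+2z^2+\cdots=(1+z)/(1-z)$. By \eqref{G} and Proposition \ref{product} again,
\begin{equation}\label{Cy}
\mathfrak G_x\ \lead\ \sum_{y\ge0}C_y\,z^y:=\frac{e^{a(z)-a(1)}}{\sigma\sqrt{2\pi}}\cdot\frac{1+z}{1-z}.
\end{equation}
So $\sqrt n\,\P_x[X_n=y]\to C_y$, and this limit does not depend on $x$. Finally $C_0=\kappa\,e^{a(0)-a(1)}>0$, and Fact \ref{positive} yields $C_y>0$ for all $y$. \qed

\section{The non centered case}

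In this section $\E[Y_1]>0$. We fix $x,y\in\N_0$.

\subsection{The change of measure and its consequences}

The function $t\mapsto\hat\mu(t)$ is smooth on $]0,+\infty[$ and increasing on $[1,+\infty[$, with $\hat\mu(1)=1$ and $\hat\mu'(1)>0$. By H3, it tends to $+\infty$ at $0$. So it reaches its infimum $\rho$ at some $r\in\,]0,1[$, with $0<\rho<1$ and $\hat\mu'(r)=0$. As in \cite{EP}, we use the tilted law $\mu^\circ(k):=r^k\mu(k)/\rho$. It is centered, satisfies H1 and has a finite variance $\sigma_\circ^2$. Its $n$-th convolution power $q_n$ is given by
$$\rho^{-n}p_n(k)=r^{-k}q_n(k).$$
Fact \ref{llt} applies to $q_n$, with the constant $\kappa_\circ:=1/(\sigma_\circ\sqrt{2\pi})$.

Both factors on the right of \eqref{G} are free of negative powers of $z$. Hence the coefficient of $z^y$ is unchanged if we delete from $A$ the powers $z^k$ with $k>y$. Doing so, and replacing $s$ by $s/\rho$, we see that $\rho^{-n}\P_x[X_n=y]$ is the coefficient of $s^nz^y$ in
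$$F:=e^{A^\circ}\big[(z^x+z^{-x})e^{B^\circ}\big]_+,$$
where
\begin{align*}
A^\circ&:=\sum_{n\ge1}\frac{s^n}{n}\Big(q_n(0)+\sum_{k=1}^{y}\big(r^{-k}q_n(k)-r^kq_n(-k)\big)z^k\Big),\\
B^\circ&:=\sum_{n\ge1}\frac{s^n}{n}\sum_{k\ge1}r^kq_n(-k)\big(z^k+z^{-k}\big).
\end{align*}
Since $r<1$, Fact \ref{llt} shows that $\|A^\circ_n\|$ and $\|B^\circ_n\|$ are $O(n^{-3/2})$. So $A^\circ$ and $B^\circ$ belong to $\mathcal S$, and so does $F$ by Proposition \ref{product}(i). Fact \ref{llt} also shows that $DA^\circ\lead\kappa_\circ\alpha$ and $DB^\circ\lead\kappa_\circ\beta$, with
$$\alpha:=1+\sum_{k=1}^y(r^{-k}-r^k)z^k,\qquad\beta:=\sum_{k\ge1}r^k(z^k+z^{-k}).$$

\subsection{Proof of the main theorem in the non centered case}

Set $a^\circ:=A^\circ(1,\cdot)$ and $w=\sum_kw_kz^k:=(z^x+z^{-x})e^{B^\circ(1,\cdot)}$. Differentiating $F$ and applying Proposition \ref{product}, we obtain
$$DF=F\,DA^\circ+e^{A^\circ}\big[(z^x+z^{-x})e^{B^\circ}DB^\circ\big]_+\ \lead\ \kappa_\circ\,e^{a^\circ}\big(\alpha\,[w]_++[\beta w]_+\big).$$
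The coefficient of $s^nz^y$ in $DF$ is $n\rho^{-n}\P_x[X_n=y]$. Therefore $n^{3/2}\rho^{-n}\P_x[X_n=y]\to C_{x,y}$, where
\begin{equation}\label{Cxy}
C_{x,y}:=\text{the coefficient of $z^y$ in }\ \frac{e^{a^\circ}}{\sigma_\circ\sqrt{2\pi}}\,\big(\alpha\,[w]_++[\beta w]_+\big).
\end{equation}
For $y=0$, this reads
$$C_{x,0}=\frac{\kappa_\circ}{2}\,e^{a^\circ(0)}\sum_{k\in\Z}r^{|k|}w_k .$$
The coefficients of $B^\circ$ are nonnegative, so all the $w_k$ are nonnegative and $w_x\ge1$. Thus $C_{x,0}>0$, and Fact \ref{positive} yields $C_{x,y}>0$ for all $y$. Theorem \ref{main} is proved. \qed

\section{On the moment hypotheses}

This section is not needed for Theorem \ref{main}. It shows that the same proof works with a second moment, once Fact \ref{Asmall} is replaced by a total variation version of Ros\'en's estimate \cite{R}. We claim no priority for the statement: \cite{EPW}, of which we have seen only extracts, also works with walks of finite variance.

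\begin{proposition}
Assume {\rm H1}. Assume also that, for some $r\in\,]0,1]$, the number $\rho:=\hat\mu(r)$ is finite and the law $\mu^\circ(k)=r^k\mu(k)/\rho$ is centered with finite variance. Then the first asymptotic formula of Theorem \ref{main} holds if $r=1$, and the second holds if $r<1$, with positive constants.
\end{proposition}

\begin{proof}
The support of $\mu$ contains integers of both signs, so Fact \ref{positive} remains valid. When $r<1$, the argument of Section 4 applies as it stands. When $r=1$, we only have to show that $A\in\mathcal S$. Set
$$\varepsilon_n:=\E\big[\min\big(|Y_1|^3/\sqrt n,\ \sqrt n\,|Y_1|\big)\big].$$
The minimum is at most $Y_1^2$, so $\varepsilon_n\to0$ by dominated convergence. Splitting the sum over $n$ at $Y_1^2$ gives $\sum_{n\ge1}\varepsilon_n/n\le4\sigma^2$. It is thus enough to prove that $d_n(k):=p_n(k)-p_n(-k)$ satisfies $\sum_k|d_n(k)|\le C\varepsilon_n$ for $n\ge2$.

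Let $\psi:=\operatorname{Im}\varphi$ and $u:=\theta\sqrt n$, with $|\theta|\le\pi$. From $\psi(0)=0$ and $\psi'(\theta)=\E[Y_1(\cos(\theta Y_1)-1)]$ we obtain
$$\sqrt n\,|\psi'(\theta)|\le2(1+u^2)\,\varepsilon_n,\qquad n\,|\psi(\theta)|\le2|u|(1+u^2)\,\varepsilon_n .$$
We also have $\sqrt n\,|\varphi'(\theta)|\le\sigma^2|u|$. The Fourier transform of $d_n$ is $\Delta_n:=\varphi^n-\overline\varphi^{\,n}$, and
$$|\Delta_n|\le2n|\psi||\varphi|^{n-1},\qquad|\Delta_n'|\le2n|\psi'||\varphi|^{n-1}+2n^2|\varphi'||\psi||\varphi|^{n-2}.$$
Hence $|\Delta_n|$ and $|\Delta_n'|/\sqrt n$ are both at most $C\varepsilon_n(1+u^2)^2e^{-cu^2}$. By the Cauchy--Schwarz inequality and Parseval's identity (Carlson's classical argument),
$$\Big(\sum_k|d_n(k)|\Big)^2\le\Big(\sum_k\frac1{1+k^2/n}\Big)\cdot\frac1{2\pi}\int_{-\pi}^{\pi}\Big(|\Delta_n|^2+\frac{|\Delta_n'|^2}{n}\Big)d\theta\le C\sqrt n\cdot\frac{\varepsilon_n^2}{\sqrt n}.\qedhere$$
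\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} E.~L. Basor and T. Ehrhardt, Factorization theory for a class of Toeplitz + Hankel operators, {\it J. Operator Theory} 51 (2004), 411--433.

\bibitem{Ba} G. Baxter, An analytic problem whose solution follows from a simple algebraic identity, {\it Pacific J. Math.} 10 (1960), 731--742.

\bibitem{Br} J. Br\'emont, On homogeneous and oscillating random walks on the integers, {\it Probab. Surveys} 20 (2023), 87--112.

\bibitem{EPW} A. Elvey Price, M. Peign\'e and V. Wachtel, Local limit theorem for the Kemperman's oscillating walk, arXiv:2611.30318 (2026).

\bibitem{EP} R. Essifi and M. Peign\'e, Return probabilities for the reflected random walk on $\N_0$, arXiv:1206.6953 (2012); {\it J. Theoret. Probab.} 28 (2015).

\bibitem{EPR} R. Essifi, M. Peign\'e and K. Raschel, Some aspects of fluctuations of random walks on $\mathbb R$ and applications to random walks on $\mathbb R^+$ with non-elastic reflection at $0$, {\it ALEA} 10 (2013), 591--607.

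\bibitem{I} D.~L. Iglehart, Random walks with negative drift conditioned to stay positive, {\it J. Appl. Probab.} 11 (1974), 742--751.

\bibitem{K} J.~H.~B. Kemperman, The oscillating random walk, {\it Stochastic Process. Appl.} 2 (1974), 1--29.

\bibitem{L} S.~P. Lalley, Return probabilities for random walk on a half-line, {\it J. Theoret. Probab.} 8 (1995), 571--599.

\bibitem{NP} H.-L. Ngo and M. Peign\'e, Limit theorem for reflected random walks, arXiv:1910.01343 (2019).

\bibitem{PPV} M. Peign\'e, C. Pham and T.~D. Vo, A local limit theorem for lattice oscillating random walks, arXiv:2509.15647 (2025).

\bibitem{R} B. Ros\'en, On the asymptotic distribution of sums of independent identically distributed random variables, {\it Ark. Mat.} 4 (1962), 323--332.

\bibitem{S} F. Spitzer, A combinatorial lemma and its application to probability theory, {\it Trans. Amer. Math. Soc.} 82 (1956), 323--339.

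\end{thebibliography}

\end{document}
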